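\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{limitthm}{Lyons' limit theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Cvar}[1]{C^{#1\text{-var}}}

\begin{document}
\title[Densities for Gaussian RDEs by weak convergence]{Densities for
Gaussian rough differential equations by weak convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cass, Friz and Victoir used Malliavin calculus to show that a rough
differential equation which is elliptic at its starting point, and is driven by
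a non-degenerate Gaussian process, has a solution with a density. We give a
short proof in which only ordinary differential equations are differentiated.
Locally in rough path space, the Wong--Zakai approximations have uniformly
bounded densities, and such a bound is preserved by weak convergence.
\end{abstract}

\maketitle

\section{Introduction}

If the noise in a differential equation can push the solution in every
direction, one expects the law of the solution to charge no Lebesgue null set.
For Brownian noise this can be proved with partial differential equations or
with Malliavin's calculus. The second method does not need the Markov property,
and it has become the standard tool for equations
\begin{equation}
dY=\sum_{i=1}^{d}V_i(Y)\,dX^i,\qquad Y_0=y_0\in\R^e, \label{RDE}
\end{equation}
driven by a general Gaussian process $X$. Fractional Brownian motion with Hurst
parameter $H>1/2$ was treated in \cite{NuSa, BH}. Cass, Friz and Victoir
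\cite{CFV} read (\ref{RDE}) as a \textit{rough differential equation} (RDE) in
the sense of Lyons \cite{L98}, and obtained a density for $Y_t$, $t>0$, under
three hypotheses:
\begin{itemize}
\item the vector fields are $\mathrm{Lip}^3$ and span $\R^e$ at $y_0$;
\item $X$ has independent components and its covariance has finite
$\rho$-variation for some $\rho<3/2$, which allows $H>1/3$;
\item $X$ is non-degenerate, in the sense that no non-zero path integrates to
zero against every Cameron--Martin path.
\end{itemize}

Their proof identifies Cameron--Martin shifts of the Gaussian rough path with
rough path translations, outside one null set for all shifts. It then derives a
variation of constants formula for RDEs, shows that $Y_t$ is continuously
Fr\'echet differentiable along the Cameron--Martin space, deduces that
$Y_t\in\mathbb{D}^{1,2}_{loc}$, and applies the Bouleau--Hirsch criterion. The
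textbook accounts \cite[Ch.~20]{FVbook} and \cite[Ch.~11]{FH} take the same
route. Malliavin differentiability of the solution also underlies the
extensions to H\"ormander's condition and smooth densities \cite{CF, HP, CHLT},
and the recent extension to drivers in a Wiener chaos \cite{LNN}.

The proof below needs none of these five steps. Let $X^n$ be the piecewise
linear approximations of $X$, and $Y^n$ the corresponding ODE solutions. We show
that every rough path has a neighbourhood $U$ such that
\begin{equation}
\Prob\left(X^n\in U,\ Y^n_t\in O\right)\leq C\Leb(O) \label{goal}
\end{equation}
for all open $O\subset\R^e$ and all large $n$, with $C$ independent of $n$ and
$O$. The reason is that, on $U$, a change in $e$ suitably chosen Gaussian
coordinates moves $Y^n_t$ by at least a fixed multiple of that change. Upper
bounds for the probability of an open set survive weak limits, and countably
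many neighbourhoods cover the space. This gives the theorem.

From rough path theory we quote Young's inequality, the construction of the
lift of $X$, and Lyons' limit theorem for (\ref{RDE}) and its linearization. All
three are also taken for granted in \cite{CFV}. Two short arguments are
borrowed, and are written out in full: the variation bound for Cameron--Martin
paths is due to Friz and Victoir \cite{FV07}, and the rank argument which opens
the proof of Lemma \ref{expansion} is the one in \cite{CFV}. Conditioning on
all but finitely many Gaussian coordinates is the classical stratification
method \cite{DLS}; see also \cite{BM}. Inahama \cite{In} also works with the
approximations $Y^n$, in order to prove Malliavin smoothness of their limit.
Here the only thing passed to the limit is the inequality (\ref{goal}).

The third hypothesis needs a comment. In \cite{CFV} it is displayed for smooth
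test paths on $[0,T]$. It is then asserted to extend to test paths of finite
$p$-variation and to every interval $[0,t]$, and the proof uses it in that form.
We adopt that form as Condition \ref{nondeg}. This cannot be avoided: two
examples at the end show that neither extension is automatic, and that the
theorem is false if either is left out.

\section{Background on ODEs and RDEs}

Fix $0<t\leq T$ and $p\in(2,3)$, and put $q=3/2$, so that $1/p+1/q>1$. We write
$x_{u,v}=x_v-x_u$ for the increments of a path and $|x|_{p;[u,v]}$ for its
$p$-variation on $[u,v]$, omitting the interval when it is $[0,T]$. The space
$\Cvar{p}$ of continuous paths of finite $p$-variation carries the norm
$|x_0|+|x|_p$. The vector fields form the columns of an $e\times d$ matrix $V$.
They are $\mathrm{Lip}^3$, that is, $V,V',V''$ are bounded and $V''$ is
Lipschitz.

\subsection{Equations with piecewise linear drivers}

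Let $\mathcal{P}$ be the vector space of piecewise linear paths $[0,T]\to\R^d$
starting at $0$. For $x\in\mathcal{P}$, let $(y^x,J^x,K^x)$ solve the ODEs
\begin{equation}
dy=V(y)\,dx,\qquad dJ=dM\,J,\qquad dK=-K\,dM,\qquad
\text{where } dM=\sum_iV_i'(y)\,dx^i, \label{ODE}
\end{equation}
starting from $(y_0,I,I)$. Then $K=J^{-1}$. Define
\begin{equation}
\Phi(x)=y^x_t\in\R^e,\qquad Z^x_s=J^x_tK^x_sV(y^x_s)\in\R^{e\times d}.
\label{PhiZ}
\end{equation}
For $g\in\mathcal{P}$, the derivative $w=\partial_\theta y^{x+\theta g}$ solves
$dw=dM\,w+V(y)\,dg$ with $w_0=0$, the coefficients being those of $x+\theta g$.
Hence $d(Kw)=KV(y)\,dg$. Integrating in time and then in $\theta$ gives
\begin{equation}
\Phi(x+g)-\Phi(x)=\int_0^1\!\!\int_0^tZ_s^{x+\theta g}\,dg_s\,d\theta,
\qquad x,g\in\mathcal{P}. \label{difference}
\end{equation}

\subsection{Equations with rough drivers}

For $x,z\in\mathcal{P}$ put $S_{u,v}(x)=\int_u^vx_{u,s}\otimes dx_s$ and
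\begin{equation*}
d_p(x,z)=|x-z|_p+\sup_{(t_j)}\Big(\sum_j
\big|S_{t_j,t_{j+1}}(x)-S_{t_j,t_{j+1}}(z)\big|^{p/2}\Big)^{2/p},
\end{equation*}
the supremum being over partitions of $[0,T]$. The completion of
$(\mathcal{P},d_p)$ is the space $G\Omega_p$ of \textit{geometric $p$-rough
paths}. It is separable, and we regard $\mathcal{P}$ as a subset of it.

Young's inequality \cite{Yo} states that for $f\in\Cvar{p}$ and $g\in\Cvar{q}$
the following Riemann--Stieltjes integrals exist and satisfy
\begin{equation*}
\Big|\int_u^vf_{u,s}\otimes dg_s\Big|+\Big|\int_u^vg_{u,s}\otimes df_s\Big|
\leq C\,|f|_{p;[u,v]}\,|g|_{q;[u,v]}.
\end{equation*}
Apply it to
$S_{u,v}(x+g)-S_{u,v}(x)=\int_u^v(x+g)_{u,s}\otimes dg_s+\int_u^vg_{u,s}\otimes dx_s$,
and sum the $p/2$-th powers over a partition using Cauchy--Schwarz and $q\leq p$.
The result is
\begin{equation}
d_p(x+g,x)\leq C\,|g|_q\,\big(1+|x|_p+|g|_q\big),\qquad x,g\in\mathcal{P}.
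\label{shift}
\end{equation}

\begin{limitthm}
The map $x\mapsto(y^x,J^x,K^x)$ extends from $\mathcal{P}$ to a continuous map
$G\Omega_p\to\Cvar{p}$.
\end{limitthm}

See \cite{L98} and \cite[Ch.~10]{FVbook}.\footnote{No more than $\mathrm{Lip}^3$
is needed, because (\ref{ODE}) is triangular. One applies in turn the continuity
of the RDE solution $(x,y)$, of the rough integral $M$ of a $\mathrm{Lip}^2$
one-form, and of the solutions of linear RDEs driven by $M$; these are in
Sections 10.4, 10.6 and 10.7 of \cite{FVbook}. We never use that the extension
of $J$ is a derivative.} The path $y^{\mathbf{x}}$ is the solution of the RDE
driven by $\mathbf{x}\in G\Omega_p$. Formula (\ref{PhiZ}) now defines
$\Phi(\mathbf{x})$ and $Z^{\mathbf{x}}$ for every rough path. The map $\Phi$ is
continuous, and $J_t^{\mathbf{x}}$ is invertible because $KJ=I$ persists in the
limit. Products and composition with $V$ are continuous operations on
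$\Cvar{p}$, so by Young's inequality
\begin{equation}
(\mathbf{x},g)\mapsto\int_0^tZ^{\mathbf{x}}\,dg\quad
\text{is continuous on }G\Omega_p\times\Cvar{q}. \label{continuity}
\end{equation}

\section{Gaussian drivers and their approximations}\label{SectionGauss}

Let $X=(X^1,\dots,X^d)$ be a centered Gaussian process on $[0,T]$ with
continuous paths, independent components and $X_0=0$. Suppose that, for some
$\rho\in[1,3/2)$,
\begin{equation}
|R|_\rho:=\max_i\sup_{(t_j)}\Big(\sum_{j,k}
\big|\E\big[X^i_{t_j,t_{j+1}}X^i_{t_k,t_{k+1}}\big]\big|^\rho\Big)^{1/\rho}
<\infty, \label{covariance}
\end{equation}
and let $p\in(2\rho,3)$. Increasing $\rho$ slightly if necessary, we may assume
$\rho>1$.

For a path $x$, let $x^n$ be its linear interpolation at the points $jT2^{-n}$.
By \cite{FV07} (see also \cite[Ch.~15]{FVbook}), $X^n$ converges in probability
in $G\Omega_p$. The limit $\mathbf{X}$ is, by definition, the \textit{natural
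lift} of $X$, and the solution of (\ref{RDE}) at time $t$ is
$Y_t=\Phi(\mathbf{X})$.

Let $\mathcal{G}$ be the closed linear span of the variables $X^i_s$ in
$L^2(\Prob)$. The \textit{Cameron--Martin space} $\mathcal{H}$ consists of the
paths $h^\eta_s=\E[\eta X_s]$ with $\eta\in\mathcal{G}$. They start at $0$, and
they are continuous because $X$ is continuous in $L^2$.

\begin{proposition}\label{CM}
If $h\in\mathcal{H}$, then $h\in\Cvar{q}$ and $|h^n-h|_q\to0$.
\end{proposition}

\begin{proof}
Arguing componentwise, we may take $d=1$ and $h_s=\E[\eta X_s]$ with
$\E\eta^2\leq1$. We follow \cite{FV07}. Given a partition, let
$\delta_j=h_{t_j,t_{j+1}}$, $\Sigma=\sum_j|\delta_j|^\rho$ and
$b_j=\operatorname{sgn}(\delta_j)|\delta_j|^{\rho-1}$. The Cauchy--Schwarz and
H\"older inequalities give
\begin{equation*}
\Sigma^2=\Big(\E\Big[\eta\sum_jb_jX_{t_j,t_{j+1}}\Big]\Big)^2
\leq\sum_{j,k}b_jb_k\,\E\big[X_{t_j,t_{j+1}}X_{t_k,t_{k+1}}\big]
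\leq\Sigma^{2-2/\rho}\,|R|_\rho .
\end{equation*}
Thus $|h|_\rho^2\leq|R|_\rho$. Linear interpolation satisfies
$|h^n|_\rho\leq3|h|_\rho$ \cite[Sec.~5.2]{FVbook}, so
\begin{equation*}
|h^n-h|_q^q\leq\big(2\sup_s|h^n_s-h_s|\big)^{q-\rho}\big(4|h|_\rho\big)^\rho
\to0.\qedhere
\end{equation*}
\end{proof}

\section{Absolute continuity for Gaussian RDEs}

\begin{condition}\label{elliptic}
\textbf{Ellipticity at the starting point:} The matrix $V(y_0)$ has rank $e$.
\end{condition}

\begin{condition}\label{nondeg}
\textbf{Non-degeneracy of the driver:} There is $p\in(2\rho,3)$ such that, for
all $t\in(0,T]$ and $f\in\Cvar{p}([0,t],\R^d)$,
\begin{equation*}
\sum_{i=1}^d\int_0^tf_i\,dh^i=0\ \text{ for all }h\in\mathcal{H}
\quad\Longrightarrow\quad f\equiv0.
\end{equation*}
\end{condition}

We assume both conditions and work with this $p$. Given orthonormal
$\xi_1,\dots,\xi_e$ in $\mathcal{G}$, the column vector $\xi$ is standard
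Gaussian in $\R^e$. We associate with it the $d\times e$ matrix-valued path
\begin{equation}
h_s=\E\big[X_s\,\xi^{\top}\big], \label{frame}
\end{equation}
whose columns are $h^{\xi_1},\dots,h^{\xi_e}$. For $a\in\R^e$ we then have
$h^na\in\mathcal{P}$. The key estimate compares two ODE solutions.

\begin{lemma}\label{expansion}
For every $\mathbf{x}\in G\Omega_p$ there exist orthonormal
$\xi_1,\dots,\xi_e\in\mathcal{G}$, an open neighbourhood $U$ of $\mathbf{x}$, and
constants $\kappa>0$ and $n_0$ such that, with $h$ as in (\ref{frame}),
\begin{equation*}
|\Phi(z+h^na)-\Phi(z)|\geq\kappa|a|
\end{equation*}
whenever $n\geq n_0$, $z\in\mathcal{P}$, $a\in\R^e$, and both $z$ and $z+h^na$
lie in $U$.
\end{lemma}

\begin{proof}
The linear map $\mathcal{G}\ni\eta\mapsto\int_0^tZ^{\mathbf{x}}dh^\eta\in\R^e$
is onto. Indeed, if $v$ is orthogonal to its range, then Condition \ref{nondeg}
applied to $v^{\top}Z^{\mathbf{x}}$ gives
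$0=v^{\top}Z^{\mathbf{x}}_0=v^{\top}J^{\mathbf{x}}_tV(y_0)$, and $v=0$ by
Condition \ref{elliptic}. The map is therefore bijective on some $e$-dimensional
subspace of $\mathcal{G}$. Let $\xi_1,\dots,\xi_e$ be an orthonormal basis of
this subspace. The $e\times e$ matrix $A=\int_0^tZ^{\mathbf{x}}dh$ is
invertible, and we choose $\kappa>0$ so that $|Aa|\geq2\kappa|a|$ for all $a$.

Since $A$ is invertible, $a\mapsto|ha|_p$ is a norm on $\R^e$. By Proposition
\ref{CM}, there are thus $c,C>0$ such that, for all large $n$ and all $a$,
\begin{equation*}
c|a|\leq|h^na|_p\leq|h^na|_q\leq C|a|.
\end{equation*}
Let $U$ be the open ball of radius $r\leq1$ about $\mathbf{x}$. If $z$ and
$z+h^na$ lie in $U$, then $|h^na|_p\leq2r$, and so $|h^na|_q\leq2Cr/c$. By
(\ref{shift}), the whole segment $z+\theta h^na$, $0\leq\theta\leq1$, lies
within distance $C'r$ of $\mathbf{x}$, where $C'$ does not depend on $r,n,z,a$.
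By (\ref{continuity}) and Proposition \ref{CM}, we can therefore fix $r$ so
small and $n_0$ so large that, along every such segment with $n\geq n_0$,
\begin{equation*}
\Big\|\int_0^tZ^{z+\theta h^na}\,dh^n-A\Big\|_{op}\leq\kappa .
\end{equation*}
Now (\ref{difference}) with $g=h^na$ gives
$|\Phi(z+h^na)-\Phi(z)-Aa|\leq\kappa|a|$, and the lemma follows.
\end{proof}

\begin{theorem}[Cass--Friz--Victoir]\label{main}
Let $X$ be a Gaussian process as in Section \ref{SectionGauss}, satisfying
(\ref{covariance}) with $\rho<3/2$ and Condition \ref{nondeg}. Let
$V_1,\dots,V_d$ be $\mathrm{Lip}^3$ vector fields on $\R^e$ satisfying Condition
\ref{elliptic}, and let $Y$ solve $dY=V(Y)\,d\mathbf{X}$, $Y_0=y_0$. Then for
every $t\in(0,T]$ the law of $Y_t$ is absolutely continuous with respect to
Lebesgue measure.
\end{theorem}

\begin{proof}
Fix a (deterministic) $\mathbf{x}\in G\Omega_p$, and take $\xi,h,U,\kappa,n_0$
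from Lemma \ref{expansion}. The process $W=X-h\xi$ is jointly Gaussian with
$\xi$, and $\E[W_s\xi^{\top}]=h_s-h_s=0$. Hence
\begin{equation*}
X^n=W^n+h^n\xi,\qquad\text{with $W^n$ independent of $\xi$.}
\end{equation*}

Let $n\geq n_0$, let $O\subset\R^e$ be open, and fix a value $w$ of $W^n$. On
the open set $D=\{a\in\R^e:w+h^na\in U\}$, consider the map $F(a)=\Phi(w+h^na)$.
The lemma, with $z=w+h^nb$, gives
\begin{equation*}
|F(a)-F(b)|\geq\kappa|a-b|,\qquad a,b\in D.
\end{equation*}
So $F$ has a $\kappa^{-1}$-Lipschitz inverse on $F(D)$. An $L$-Lipschitz map
between subsets of $\R^e$ multiplies Lebesgue outer measure by at most $L^e$,
and therefore
\begin{equation*}
\Leb\{a\in D:F(a)\in O\}\leq\kappa^{-e}\Leb(O).
\end{equation*}
The density of $\xi$ is at most $1$. Integrating over $w$, we obtain
\begin{equation*}
\Prob\big(X^n\in U\cap\Phi^{-1}(O)\big)\leq\kappa^{-e}\Leb(O).
\end{equation*}
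The set $U\cap\Phi^{-1}(O)$ is open in $G\Omega_p$, and $X^n\to\mathbf{X}$ in
law. By the portmanteau theorem,
\begin{equation}
\Prob\big(\mathbf{X}\in U,\ Y_t\in O\big)\leq\kappa^{-e}\Leb(O). \label{local}
\end{equation}

A Borel null set $N\subset\R^e$ is contained in open sets of arbitrarily small
measure, so $\Prob(\mathbf{X}\in U,\ Y_t\in N)=0$. As $\mathbf{x}$ varies, the
sets $U$ cover the separable metric space $G\Omega_p$, so countably many of them
do. Hence $\Prob(Y_t\in N)=0$.
\end{proof}

\begin{remark}
The proof uses Condition \ref{nondeg} only at the time $t$ in question, and only
through the conclusion $f(0)=0$. It also yields more than absolute continuity.
By (\ref{local}), the measure $\Prob(\mathbf{X}\in\mathcal{K},\ Y_t\in\cdot\,)$
has a bounded density for every compact $\mathcal{K}\subset G\Omega_p$.
\end{remark}

We close with the two examples announced in the introduction. They play no part
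in the proof, and serve only to explain the wording of Condition \ref{nondeg}.

\begin{example}[The interval {$[0,T]$} alone is not enough]
Let $d=e=1$, $T=2$ and $X_s=B_s-(s\wedge1)B_1$, where $B$ is a Brownian motion.
Then $\mathcal{H}$ consists of the Brownian Cameron--Martin paths which vanish
at time $1$. A continuous $f$ with $\int_0^2f\,dh=0$ for all $h\in\mathcal{H}$ is
constant on $[0,1]$ and zero on $[1,2]$, hence zero. Yet the solution of
$dY=dX$ has $Y_1=y_0$.
\end{example}

\begin{example}[Smooth test paths are not enough, even on every {$[0,t]$}]
Let $d=e=2$ and $T=6$, and let $B$ be a planar Brownian motion. Take a decreasing
homeomorphism $\sigma:[3,6]\to[0,3]$ with $\sigma'=0$ almost everywhere, and let
$\tau$ be its inverse. With $c_1=1+\mathbf{1}_{[0,1]}$ and
$c_2=1+\mathbf{1}_{[2,3]}$, set
\begin{equation*}
X^i_s=B^i_s\quad(s\leq3),\qquad
X^i_s=B^i_3-\int_{\sigma(s)}^3c_i\,dB^i\quad(s\geq3).
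\end{equation*}
Each $X^i$ is a finite linear combination of monotone time changes of $B^i$, so
(\ref{covariance}) holds with $\rho=1$. For $t>3$ and a smooth or step function
$f$,
\begin{equation}
\int_0^tf\,dX^i=\int_0^3\Big(f(u)-c_i(u)f(\tau(u))\mathbf{1}_{\{u>\sigma(t)\}}
\Big)\,dB^i_u . \label{folded}
\end{equation}

We first check the implication in Condition \ref{nondeg} for smooth paths. Since
$\int f\,dh^\eta=\E[\eta\int f\,dX]$ and the components are independent, we must
show that a smooth scalar $f$ with $\int_0^tf\,dX^i=0$ a.s.\ vanishes. This is
clear for $t\leq3$. For $t>3$, the integrand in (\ref{folded}) vanishes off a
finite set, so $f=(f/c_i)\circ\sigma$ on $[3,t]$ off a finite set. Thus $f'=0$
almost everywhere on $[3,t]$, and $f$ equals a constant $k$ there. On $[0,3]$ we
then have $f=kc_i\mathbf{1}_{(\sigma(t),3]}$ off a finite set. This function has
a jump inside $(0,3)$ unless $k=0$, so $f\equiv0$.

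Now let $y_0=0$, $V_1=(1,0)$ and $V_2(y)=(0,\varphi(y^1))$, where $\varphi$ is
smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Condition
\ref{elliptic} holds. Given $B^1$, the ODE approximations of $Y^2_6$ are
integrals against $X^2$ of step functions which converge uniformly to
$\varphi(X^1)$. So (\ref{folded}) gives
\begin{equation*}
Y^2_6=\int_0^3\Big(\varphi(B^1_u)-c_2(u)\,\varphi\big(X^1_{\tau(u)}\big)\Big)
\,dB^2_u ,
\end{equation*}
a Wiener integral conditionally on $B^1$. Here $X^1_{\tau(u)}$ equals
$2B^1_u-B^1_1$ for $u\leq1$ and $B^1_u$ for $u\geq1$. The integrand therefore
vanishes identically on the event that $|B^1|<1$ on $[0,1]$ and $B^1>4$ on
$[2,3]$. This event has positive probability, so $Y_6$ has no density.
\end{example}

\end{document}
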